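\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{array}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\BP}{\mf{BP}(d,\ul{C};\ul{w})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Raicu's feasibility criterion]{A short proof of Raicu's feasibility criterion for high-multiplicity partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 90C27, 05D99}


\keywords{Partitioning problem, bin packing, majorization}

\begin{abstract}
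Raicu gave a sufficient condition, valid for large $d$, for packing $d$ balls of each of the weights $w_1\geq\cdots\geq w_n$ into $n$ bins of given capacities, with $d$ balls per bin. We give a short, self-contained proof of his theorem. We first meet the capacities by swapping balls as if every bin had an unlimited supply, and then show that a solution with the fewest swaps takes at most $d$ balls from each bin. The argument lowers the threshold for $d$ from $n^3w_1(2n+w_1)$ to $3(n-1)^2(w_1-w_n)^2$.
\end{abstract}

\maketitle

\section{Introduction}

In a high-multiplicity partitioning problem, many items of only a few sizes have to be distributed among bins. As the multiplicities grow, one expects feasibility to be governed by the linear relaxation, up to a bounded error. Raicu \cite{raicu} proved a result of this kind with explicit error terms, and used it in \cite{raicu-reg} to study the regularity of powers of symmetric monomial ideals. The purpose of this article is to give a simpler proof of his result.

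Let $\ul{w}=(w_1\geq\cdots\geq w_n\geq 0)$ and $\ul{C}=(C_1\geq\cdots\geq C_n)$ be tuples of integers, the \defi{weights} and the \defi{capacities}, and let $d$ be a positive integer. Take $d$ balls of weight $w_i$ for every index $i$. The problem $\BP$ is \defi{feasible} if these balls can be put into bins $\mc{B}_1,\dots,\mc{B}_n$ so that each $\mc{B}_i$ holds exactly $d$ balls, of total weight at most $C_i$. Here is our running example.

\begin{example}\label{ex:running}
For $\ul{w}=(3,1,0)$, $d=9$ and $\ul{C}=(13,12,12)$, the table below gives a solution. Exponents record multiplicities.
\[
\setlength{\extrarowheight}{2pt}
\begin{array}{c|c|c|c}
i & 1 & 2 & 3\\
\hline
\mc{B}_i & 3^3\,1^4\,0^2 & 3^4\,0^5 & 3^2\,1^5\,0^2\\
\hline
\text{total weight} & 13 & 12 & 11
\end{array}
\]
\end{example}

Any $d(n-i+1)$ balls weigh at least $d(w_i+\cdots+w_n)$ in total, so feasibility requires $C_i+\cdots+C_n\geq d(w_i+\cdots+w_n)$ for all $i$. Raicu's criterion strengthens these inequalities by the following constants.

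\begin{definition}\label{def:b}
Let $\lambda$ be a tuple of integers taking the values $v_0<\cdots<v_k$ with multiplicities $\mu_0,\dots,\mu_k$, and put $a_t=v_t-v_{t-1}$. Set $b(\lambda)=0$ if $k=0$, and otherwise
\[
b(\lambda)=\sum_{t=1}^k \mu_{t-1}(a_t-1)+(\mu_k-1)(a_k-1).
\]
\end{definition}

This is \cite[Definition~1.4]{raicu}, where the formula is written in terms of the column lengths $h_t=\mu_t+\cdots+\mu_k$ of the Young diagram of $\lambda$. We write
\[
\ul{w}^{\geq i}=(w_i,\dots,w_n)\quad\text{and}\quad W=w_1-w_n.
\]

\begin{theorem}\label{thm:main}
If $d\geq 3(n-1)^2W^2$ and
\begin{equation}\label{eq:criterion}
C_i+\cdots+C_n\geq d(w_i+\cdots+w_n)+b(\ul{w}^{\geq i})\quad\text{for }i=1,\dots,n,
\end{equation}
then $\BP$ is feasible.

Suppose that the weights are distinct, and lower the right side of any one of the inequalities \eqref{eq:criterion} by $1$. Then for every $d\geq 1$ the resulting system has a solution $\ul{C}$ for which $\BP$ is infeasible.
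\end{theorem}

With the threshold $n^3w_1(2n+w_1)$ in place of $3(n-1)^2W^2$, this is the main result \cite[Theorem~1.7]{raicu}. Since $3(n-1)^2\leq n^3$ and $W\leq w_1$, Theorem~\ref{thm:main} contains that result in full.

We look for solutions of a special form. Start with $d$ balls of weight $w_i$ in $\mc{B}_i$ for each $i$. A \defi{swap} between $i$ and $j$ trades one of the original balls of $\mc{B}_i$ for one of the original balls of $\mc{B}_j$. A \defi{plan} is a family of non-negative integers $m_{ij}=m_{ji}$, for $i\neq j$, where $m_{ij}$ is the intended number of swaps between $i$ and $j$. The \defi{load} and the \defi{degree} of $i$ in the plan are
\begin{equation}\label{eq:load}
x_i=dw_i+\sum_{j\neq i}m_{ij}(w_j-w_i)\quad\text{and}\quad \deg(i)=\sum_{j\neq i}m_{ij}.
\end{equation}
The plan is \defi{admissible} if $x_i\leq C_i$ for all $i$. No bound on the degrees is imposed, so a plan may ask a bin for more balls than it has. If an admissible plan has all degrees at most $d$, then it can be carried out and it solves $\BP$. Sufficiency therefore splits into two independent statements.

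\begin{theorem}\label{thm:exists}
If \eqref{eq:criterion} holds, then there is an admissible plan.
\end{theorem}

\begin{theorem}\label{thm:degrees}
If $d\geq 3(n-1)^2W^2$, then in an admissible plan with the least total number of swaps every degree is at most $d$.
\end{theorem}

The proof in \cite{raicu} works with actual assignments and adds one bin at a time. At each stage it must make sure that the balls it wants to exchange are available. To do so it gathers many heavy balls in the first bin, matches the other weights to bins by Hall's Marriage Theorem, and keeps track of the supplies through a two-phase algorithm \cite[Sections~3--5]{raicu}. Here the supplies are checked only once, in Theorem~\ref{thm:degrees}, by Jensen's inequality. We neither use nor reprove the results on $1$-feasibility \cite[Theorems~1.10 and~1.11]{raicu}.

Several of our ingredients are borrowed. Reading $b(\ul{w})$ as a sum of gaps, and moving unused capacity along consecutive weights, are ideas from \cite[Section~5]{raicu}. The capacities in Section~\ref{subsec:optimal} are also Raicu's. Lemma~\ref{lem:shortcut} is a load-preserving exchange of a familiar kind; compare \cite[Step~3.3]{raicu} and the balancing lemma of Mnich and Wiese \cite[Section~2]{mnich-wiese}. Finally, our solutions are integer analogues of the symmetric doubly stochastic matrices that realize majorization between decreasing vectors (see \cite{HLP} for majorization, and \cite{chao-wong,BHP} for symmetry). No result from these sources is needed in the proofs.

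\bigskip

\noindent{\bf Organization.} Sections~\ref{sec:exists} and~\ref{sec:degrees} contain the proofs of Theorems~\ref{thm:exists} and~\ref{thm:degrees}, and each ends by returning to Example~\ref{ex:running}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:criterion}. In Section~\ref{sec:open} we ask how far the threshold can be lowered.

\section{Finding an admissible plan}\label{sec:exists}

In this section we construct an admissible plan greedily. Let $g_j^+$ be the distance from $w_j$ to the nearest strictly larger weight, and $g_j^-$ the distance to the nearest strictly smaller weight, whenever these exist. If $w_i>w_n$, then Definition~\ref{def:b} reads
\begin{equation}\label{eq:b-gaps}
b(\ul{w}^{\geq i})=\sum_{j\,:\,w_j<w_i}(g_j^+-1)+\sum_{t>i\,:\,w_t=w_i}(g_t^--1).
\end{equation}
We call $s_t=C_t-x_t$ the \defi{slack} of $t$.

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
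Begin with no swaps, so that $s_t=C_t-dw_t$ for all $t$. As long as some slack is negative, perform the following step.
\begin{itemize}
\item Let $i$ be the largest index with $s_i<0$.
\item Choose $j$ with $w_j<w_i$ and $s_j\geq g_j^+$.
\item Let $k\geq i$ be the smallest index with $w_k=w_j+g_j^+$, and add a swap between $k$ and $j$.
\end{itemize}
The index $k$ exists because $w_j+g_j^+$ is a weight not exceeding $w_i$. The step moves $g_j^+$ units of slack from $j$ to $k<j$ and leaves $s_j\geq 0$. Thus a non-negative slack stays non-negative, and a negative slack never decreases. The integer $\sum_t t\,s_t$ is therefore bounded below. It drops at each step, so the process is finite. It remains to show that $j$ can always be chosen.

Consider a step with index $i$. The slack $s_i$ has been negative from the start, so $C_i<dw_i$. Since $C_i\geq C_n\geq dw_n$ by \eqref{eq:criterion}, we have $w_i>w_n$. Every earlier step had indices $i',j',k'$ with $i\leq i'\leq k'<j'$. Hence $s_i+\cdots+s_n$ still has its initial value, and \eqref{eq:criterion} gives
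\begin{equation}\label{eq:tail}
s_i+\cdots+s_n\geq b(\ul{w}^{\geq i}).
\end{equation}

Let $t>i$ satisfy $w_t=w_i$. Its slack was negative at the start, since $C_t\leq C_i$. In an earlier step we had $w_{j'}<w_{k'}\leq w_{i'}\leq w_t$. So that step changed $s_t$ only if $t=k'$ and $w_{k'}=w_{i'}$, which forces $t=i'$ by the choice of $k'$. In other words, $s_t$ has changed only while it was negative, and each time by $g_t^-$. It follows that $s_t\leq g_t^--1$.

If no $j$ could be chosen, we would also have $s_j\leq g_j^+-1$ whenever $w_j<w_i$. Adding all these bounds to $s_i\leq -1$ and using \eqref{eq:b-gaps}, we would get $s_i+\cdots+s_n\leq b(\ul{w}^{\geq i})-1$, contrary to \eqref{eq:tail}.
\end{proof}

\begin{example}\label{ex:greedy}
In Example~\ref{ex:running} the initial slacks are $(-14,3,12)$. If we always choose the smallest possible $j$, then the process stops at $(m_{12},m_{23},m_{13})=(7,11,0)$, with slacks $(0,0,1)$. This plan is admissible, but it cannot be carried out, since $\deg(2)=18>d$.
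\end{example}

\section{Few swaps in each bin}\label{sec:degrees}

We now prove Theorem~\ref{thm:degrees}. Fix an admissible plan with the least total number of swaps. A swap between equal weights changes no load, so $m_{ij}=0$ whenever $w_i=w_j$. In particular there is nothing to prove if $W=0$, and we assume that $W\geq 1$, so that $n\geq 2$. Put
\[
f_{ij}=m_{ij}\,|w_i-w_j|,\qquad T_i=\sum_{j\neq i}f_{ij},\qquad D=d+(2n-3)W^2.
\]
For $i<j$, the number $f_{ij}$ is the load that the plan moves from $i$ to $j$. The first lemma says that a large load is never moved in two stages.

\begin{lemma}\label{lem:shortcut}
If $w_h>w_i>w_j$, then $\min(f_{hi},f_{ij})<(w_h-w_i)(w_i-w_j)(w_h-w_j)$.
\end{lemma}

\begin{proof}
Let $a=w_h-w_i$ and $c=w_i-w_j$. If $f_{hi}$ and $f_{ij}$ are both at least $ac(a+c)$, then we can delete $c(a+c)$ swaps between $h$ and $i$, delete $a(a+c)$ swaps between $i$ and $j$, and add $ac$ swaps between $h$ and $j$. Each of the three batches moves the load $ac(a+c)$, so no load changes. As $ac<(a+c)^2$, this contradicts minimality.
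\end{proof}

\begin{lemma}\label{lem:heavy}
If $m_{ij}\geq W^2$, then $T_i+T_j\leq D\,|w_i-w_j|$.
\end{lemma}

\begin{proof}
We may assume that $i<j$. Put $\delta=w_i-w_j>0$, so that $f_{ij}\geq W^2\delta$. We claim that $f_{hi}<W^2\delta$ for $h<i$. This is clear if $w_h=w_i$. Otherwise it follows from Lemma~\ref{lem:shortcut}, because the product there is at most $W^2\delta$. In the same way $f_{jk}<W^2\delta$ for $k>j$. Hence
\[
E:=\sum_{h<i}f_{hi}+\sum_{k>j}f_{jk}\leq (n-2)W^2\delta.
\]
Deleting one swap between $i$ and $j$ raises $x_i$ by $\delta$ and raises no other load. By minimality the result is not admissible, so $x_i+\delta>C_i\geq C_j\geq x_j$. Now \eqref{eq:load} gives
\[
x_i=dw_i-T_i+2\sum_{h<i}f_{hi}\quad\text{and}\quad x_j=dw_j+T_j-2\sum_{k>j}f_{jk},
\]
and therefore
\[
T_i+T_j=d\delta+(x_j-x_i)+2E\leq\bigl(d+1+2(n-2)W^2\bigr)\delta\leq D\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
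Fix $i$. If $T_i=0$ then $\deg(i)=0$, so assume that $T_i>0$. The function $\varphi(y)=y/(T_i+y)$ is non-negative and concave for $y\geq 0$. If $m_{ij}\geq W^2$, then Lemma~\ref{lem:heavy} and the inequality $T_j\geq f_{ij}$ show that
\[
m_{ij}=\frac{f_{ij}}{|w_i-w_j|}\leq\frac{Df_{ij}}{T_i+T_j}\leq D\,\varphi(f_{ij}).
\]
So $m_{ij}\leq W^2+D\,\varphi(f_{ij})$ for every $j\neq i$. By Jensen's inequality,
\[
\sum_{j\neq i}\varphi(f_{ij})\leq (n-1)\,\varphi\Bigl(\frac{T_i}{n-1}\Bigr)=\frac{n-1}{n}.
\]
We conclude that
\[
\deg(i)\leq (n-1)W^2+\frac{n-1}{n}\,D=d-\frac{d-3(n-1)^2W^2}{n}\leq d.\qedhere
\]
\end{proof}

\begin{example}\label{ex:shortcut}
Apply the exchange of Lemma~\ref{lem:shortcut}, with $a=2$ and $c=1$, to the plan in Example~\ref{ex:greedy}. We obtain $(m_{12},m_{23},m_{13})=(4,5,2)$, with degrees $6$, $9$ and $7$. Although $d=9$ is below our threshold, this plan can already be carried out, and it gives the solution in Example~\ref{ex:running}.
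\end{example}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:criterion}

\subsection{Sufficiency}

Assume that \eqref{eq:criterion} holds and that $d\geq 3(n-1)^2W^2$. Admissible plans exist by Theorem~\ref{thm:exists}, and one with the fewest swaps has all degrees at most $d$ by Theorem~\ref{thm:degrees}. Put into $\mc{B}_i$ exactly $d-\deg(i)$ of its original balls, together with $m_{ij}$ of the original balls of $\mc{B}_j$ for each $j\neq i$. Since $m_{ij}=m_{ji}$, every ball is used once. The bin $\mc{B}_i$ receives $d$ balls, of total weight $x_i\leq C_i$, so $\BP$ is feasible.

\subsection{Optimality for distinct weights}\label{subsec:optimal}

We use the capacities from \cite[Sections~6 and~7.2]{raicu}. Suppose that $w_1>\cdots>w_n$, let $d\geq 1$, and let $i$ be the index of the relaxed inequality. Set
\[
C_i=dw_i-1,\qquad C_j=(d-1)w_j+w_{j-1}-1=dw_j+g_j^+-1\quad\text{for }j>i.
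\]
For $j>i$ we have $C_j\leq dw_{j-1}-1\leq C_{j-1}$. Since the weights are distinct, $b(\ul{w}^{\geq l})=\sum_{j>l}(g_j^+-1)$ for every $l$. Hence the inequalities \eqref{eq:criterion} with index larger than $i$ hold, and the one with index $i$ fails by exactly $1$. Taking $C_1=\cdots=C_{i-1}$ large enough makes $\ul{C}$ non-increasing and satisfies the remaining inequalities.

Suppose that $\BP$ has a solution. We show by descending induction on $j>i$ that $\mc{B}_j$ consists of the $d$ balls of weight $w_j$. All lighter balls lie in later bins by induction, so a single heavier ball would give $\mc{B}_j$ a total weight of at least $(d-1)w_j+w_{j-1}>C_j$. This proves the claim. It follows that every ball in $\mc{B}_i$ weighs at least $w_i$, which is impossible because $C_i<dw_i$. The proof of Theorem~\ref{thm:main} is complete. \qed

\section{Open questions}\label{sec:open}

The problem of finding the order of magnitude of the best threshold is posed in \cite[Section~8]{raicu}. The next example shows that a threshold expressed in terms of $n$ and $W$ must have order at least $nW$. In particular, it cannot depend on $n$ alone.

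\begin{example}\label{ex:lower}
For $n\geq 3$ and $W\geq 2$, take
\[
\ul{w}=(W,1,0,\dots,0),\qquad d=(n-2)(W-1),\qquad \ul{C}=(dW-1,W-1,\dots,W-1).
\]
Here $b(\ul{w})=W-2$, and $b(\ul{w}^{\geq i})=0$ for $i\geq 2$. Since $C_2+\cdots+C_n=d+W-1$, the inequalities \eqref{eq:criterion} hold. However, a ball of weight $W$ fits only in $\mc{B}_1$, and $\mc{B}_1$ cannot hold all $d$ of them. Thus $\BP$ is infeasible.
\end{example}

\begin{question}
Is there an absolute constant $K$ such that \eqref{eq:criterion} implies feasibility whenever $d\geq KnW$?
\end{question}

\end{document}
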